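\documentclass[a4paper,10pt,leqno]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{mathtools,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[breaklinks]{hyperref}

\theoremstyle{definition}
\newtheorem{notation}[subsubsection]{Notation}
\newtheorem{remark}[subsubsection]{Remark}
\newtheorem{sdefinition}[subsection]{Definition}
\newtheorem{sremark}[subsection]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[subsubsection]{Lemma}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{cor}[subsubsection]{Corollary}
\newtheorem{stheorem}[subsection]{Theorem}
\newtheorem{scor}[subsection]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\IH}{\mathrm{IH}}
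\newcommand{\IC}{\mathrm{IC}}
\newcommand{\Br}{\mathrm{Br}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\inv}{\operatorname{inv}}
\newcommand{\cores}{\operatorname{cor}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qlb}{\overline{\Q}_\ell}
\newcommand{\Fqb}{\overline{\F}_q}
\numberwithin{equation}{subsection}

\begin{document}
\title{Parity and rationality of group actions on intersection and ordinary cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Over the complex numbers, a symplectic local system with finite monodromy on a
proper smooth variety has even Betti numbers. Gabber found counterexamples in
characteristics $2$ and $3$. We show that in characteristic $p$ this parity
fails for exactly one Brauer class, that of a supersingular elliptic curve. It
fails in every odd characteristic for monodromy groups of order prime to $p$.
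More generally, we determine the characters of a finite group that occur on an
intersection cohomology group of a proper variety: exactly in odd degree, and up
to rational representations in even degree. Over a finite field, we refine the
parity theorems of Sun and Zheng to a divisibility theorem for the joint action
of the group and of Frobenius. In odd weight, and in all weights if the order of
the field is a square, we show that after Tate twist there are no other linear
relations or congruences.
\end{abstract}

\section{Introduction}

Let $Y$ be a compact K\"ahler manifold with an action of a finite group $G$. The
representation $\rH^n(Y,\C)$ is subject to two constraints. It is defined over
$\Q$, so the multiplicity of an irreducible character $\chi$ is divisible by the
Schur index of $\chi$. In particular, symplectic characters have even
multiplicity in every degree. Secondly, by Hodge symmetry, orthogonal characters
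have even multiplicity in odd degrees. For the trivial group, this says that
Betti numbers of odd degree are even.

Let now $k$ be an algebraically closed field of characteristic $p>0$, and let
$\ell\ne p$ be a prime. Neither a rational structure nor a Hodge decomposition
is available on $\ell$-adic cohomology. The evenness of Betti numbers of odd
degree was nevertheless proved by Deligne for projective smooth varieties
\cite[Corollaire 4.1.5]{WeilII}, by Suh for proper smooth varieties \cite{Suh},
and by Sun and Zheng for the intersection cohomology of proper varieties
\cite{SZ}. The results of \cite{SZ} allow coefficients. They show that
orthogonal characters have even multiplicity in odd degrees, and symplectic
characters in even degrees. The remaining case, symplectic characters in odd
degrees, behaves differently: Gabber gave counterexamples for $p=2,3$, using the
automorphism group of a supersingular elliptic curve \cite[Remark 3.3.13]{SZ}.

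In this article we determine what replaces the rational structure in
characteristic $p$. For an irreducible character $\chi$ of $G$, let $\Q(\chi)$
be its field of values, and let $A_\chi$ be the image of $\Q[G]$ in the
corresponding representation. This is a central simple algebra over $\Q(\chi)$.
Let $D_p$ be the quaternion algebra over $\Q$ ramified at $p$ and $\infty$. Our
first theorem settles the remaining case.

\begin{stheorem}\label{t.parity}
Let $\chi$ be a faithful symplectic irreducible character of a finite group $G$,
and let $n\ge1$ be odd.
\begin{enumerate}
\item Suppose that $[A_\chi]\ne[D_p\otimes\Q(\chi)]$ in $\Br(\Q(\chi))$. Let $X$
be a proper irreducible variety over $k$, and let $\cF$ be a lisse $\Qlb$-sheaf
on a smooth dense open subset, with monodromy group $G$ and character $\chi$.
Then $\dim\IH^n(X,\cF)$ is even.
\item Suppose that $[A_\chi]=[D_p\otimes\Q(\chi)]$. Then for every $b\ge0$ there
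are a connected projective smooth variety $X$ over $k$ and a lisse sheaf $\cF$
on $X$, with monodromy group $G$ and character $\chi$, such that
$\dim\rH^n(X,\cF)=b$.
\end{enumerate}
\end{stheorem}

In Gabber's examples $p$ divides the order of $G$. This is not the cause of the
phenomenon.

\begin{scor}\label{c.quat}
Let $\chi$ be a faithful irreducible character of the generalized quaternion
group of order $2^a$, $a\ge3$. A lisse sheaf with this monodromy on a proper
smooth variety over $k$ can have an odd Betti number if and only if
$p\not\equiv\pm1\pmod{2^{a-1}}$.
\end{scor}

As a consequence, in every odd characteristic there is a projective smooth
surface whose pro-$2$ fundamental group is not the pro-$2$ completion of a
finitely generated group (Corollary \ref{c.pi}).

Theorem \ref{t.parity} is part of a classification. Define an integer
$e_n(\chi)\ge1$, depending only on $\chi$, $p$ and the parity of $n$, as
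follows.
\begin{itemize}
\item If $\chi$ is real-valued, $e_n(\chi)$ is the order of
$[A_\chi]+n[D_p\otimes\Q(\chi)]$ in $\Br(\Q(\chi))$.
\item Otherwise, $e_n(\chi)$ is the least common multiple of the local indices
of $A_\chi$ at the places not above $p$.
\end{itemize}
Call a character of $G$ \emph{$n$-admissible} if its values are rational and it
contains each irreducible character $\chi$ with multiplicity divisible by
$e_n(\chi)$.

\begin{stheorem}\label{t.char}
Let $G$ be a finite group and let $n\ge1$.
\begin{enumerate}
\item For every proper equidimensional $G$-variety $Y$ over $k$, the character
of $\IH^n(Y,\Q_\ell)$ is independent of $\ell$ and $n$-admissible.
\item If $n$ is odd, every $n$-admissible character is the character of
$\rH^n(Y,\Q_\ell)$ for a connected projective smooth variety $Y$ over $k$ with a
free action of $G$.
\item If $n$ is even, the same holds after adding the character of a suitable
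representation defined over $\Q$.
\end{enumerate}
\end{stheorem}

Thus real characters behave in even degrees as they do over $\C$, and in odd
degrees their Schur indices are twisted by $D_p$. For the other characters, the
Schur indices at $p$ impose no condition at all.

We obtain Theorem \ref{t.char} from results over a finite field $\F_q$ that keep
track of the geometric Frobenius $F$. A \emph{$q$-Weil number of weight $n$} is
an algebraic number $\lambda$, integral over $\Z[1/p]$, all of whose complex
conjugates have absolute value $q^{n/2}$. To such a number one attaches the
class $\delta(\lambda)\in\Br(\Q(\lambda))$ with invariants
\begin{equation}\label{e.delta}
\inv_v\delta(\lambda)=
\begin{cases}
n/2& v\text{ real},\\
\frac{v(\lambda)}{v(q)}\,[\Q(\lambda)_v:\Q_p]& v\mid p,\\
0&\text{otherwise}.
\end{cases}
\end{equation}
Let $R_n(G)$ be the free abelian group on the pairs $(\chi,\lambda)$, where
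$\chi$ is an irreducible character of $G$ and $\lambda$ is a $q$-Weil number of
weight $n$. A representation $V$ of $G\times F^{\Z}$ that is pure of weight $n$
has a class $[V]\in R_n(G)$, which records its composition factors.

\begin{sdefinition}\label{d.adm}
Let $\beta(\chi,\lambda)$ be the sum of the images of $[A_\chi]$ and
$\delta(\lambda)$ in $\Br(\Q(\chi,\lambda))$. An element
$\sum m(\chi,\lambda)\cdot(\chi,\lambda)$ of $R_n(G)$ is \emph{admissible} if
the function $m$ is invariant under $\Gal(\Qb/\Q)$ and
$m(\chi,\lambda)\beta(\chi,\lambda)=0$ for all $(\chi,\lambda)$.
\end{sdefinition}

\begin{stheorem}\label{t.finite}
Let $Y$ be a $G$-variety over $\F_q$, and let $n\in\Z$.
\begin{enumerate}
\item If $Y$ is proper and equidimensional, then $[\IH^n(Y_{\Fqb},\Q_\ell)]$ is
independent of $\ell$ and admissible.
\item In general, the part of weight $n$ of
$\sum_i(-1)^i[\rH^i_c(Y_{\Fqb},\Q_\ell)]$ is independent of $\ell$ and
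admissible.
\end{enumerate}
\end{stheorem}

At the real places, admissibility is the parity of multiplicities proved in
\cite{SZ}. One may ask whether further constraints of this kind exist. Let
$S_n(G)\subseteq R_n(G)$ be the subgroup generated by the classes
$[\rH^n(Y_{\Fqb},\Q_\ell)]$ of projective smooth $G$-varieties $Y$ over $\F_q$.
Write $\LL$ for the Tate twist $(\chi,\lambda)\mapsto(\chi,q\lambda)$.

\begin{stheorem}\label{t.converse}
Assume that $n$ is odd or that $q$ is a square. An element $M\in R_n(G)$ is
admissible if and only if $\LL^jM\in S_{n+2j}(G)$ for all sufficiently large
$j$.
\end{stheorem}

\begin{sremark}
Several special cases and ingredients are due to others.
\begin{enumerate}
\item For $G=1$, part (2) of Theorem \ref{t.finite} and the smooth case of part
(1) are in substance due to Suh \cite[Theorem 3.3.1]{Suh}. Independence of
$\ell$ in part (1) is a formal consequence of a theorem of Gabber
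\cite[Theorem 1]{Fujiwara}.
\item The class $\delta(\lambda)$ is the one in the theorem of Honda and Tate
\cite{Tate}. For projective smooth $Y$, admissibility is what the description of
motives over finite fields predicts \cite{Milne}. Honda--Tate theory in the
presence of an algebra of operators is treated in \cite[Section 10]{Kottwitz}.
\item Serre \cite{SerreArtin} showed that Artin representations, and
representations on $\rH^1$ of curves, need not be rational, and Fontaine
\cite{Fontaine} studied their fields of definition at $p$. Ohmori \cite{Ohmori}
used $\ell$-adic and crystalline cohomology together to compute Schur indices of
characters of finite unitary groups.
\item The use of Schur indices to compare \'etale fundamental groups with
discrete groups is due to Esnault, Srinivas and Stix \cite{ESS}, who work with a
group of order divisible by $p$.
\end{enumerate}
What we add is the exact criterion of Theorem \ref{t.parity}, the equivariant
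divisibility for singular varieties, and the converse statements in arbitrary
degree.
\end{sremark}

\begin{sremark}
Like the corresponding results of \cite{Suh} and \cite{SZ}, Theorem
\ref{t.finite} (2) concerns an alternating sum. We do not prove that the graded
pieces of odd weight of an \emph{individual} group $\rH^i_c(Y_{\Fqb},\Q_\ell)$
have even dimension, and our methods do not appear to reach this question.
Theorem \ref{t.converse} is likewise a statement about differences of cohomology
groups.
\end{sremark}

Section \ref{s.Br} contains the algebra. Section \ref{s.div} proves Theorem
\ref{t.finite} and Theorem \ref{t.char} (1), one place at a time. Section
\ref{s.real} proves Theorem \ref{t.converse}, by extracting roots of Weil
numbers and applying Adams operations. Section \ref{s.char} completes the proof
of Theorem \ref{t.char} and deduces Theorem \ref{t.parity} and the corollaries.

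\subsection*{Conventions}
A \emph{variety} is a reduced separated scheme of finite type over a perfect
field. A \emph{$G$-variety} is a variety with an action of $G$ that is covered
by $G$-stable affine open subsets. This condition holds for quasi-projective
varieties, and whenever there is a $G$-invariant finite morphism to a variety.
We normalize $\IH^n$ so that it equals $\rH^n$ for smooth varieties. Cohomology
is always geometric, and we often omit the base change and the coefficients. We
fix embeddings of $\Qb$ into $\C$, into $\Qb_p$, and into each $\Qlb$. We write
$\wedge^i$ for exterior powers.

\section{Brauer classes of characters and Weil numbers}\label{s.Br}

We begin with the formal properties of the classes $\beta(\chi,\lambda)$. We
then show that representations over $\Q_\ell$ and isocrystals satisfy the local
conditions of admissibility at $\ell$ and at $p$. Finally we examine what is
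left of admissibility when Frobenius is forgotten.

\subsection{First properties}

The field $\Q(\lambda)$ generated by a $q$-Weil number of weight $n$ is totally
real if $\lambda^2=q^n$, and is a CM field otherwise. Complex conjugation sends
$\lambda$ to $q^n/\lambda$. The numbers in \eqref{e.delta} for $v\mid p$ add up
to $n[\Q(\lambda):\Q]/2$. Hence the sum over all places is an integer, and
$\delta(\lambda)$ exists. The image of $\delta(\lambda)$ in the Brauer group of
a larger number field is given by the same formulas. Over any number field
containing the arguments we therefore have
\begin{equation}\label{e.mult}
\delta(\lambda\lambda')=\delta(\lambda)+\delta(\lambda'),\qquad\delta(q)=0.
\end{equation}
If $q$ is a square, then $\delta(\sqrt q)=[D_p]$.

An element $\sigma\in\Gal(\Qb/\Q)$ induces an isomorphism from
$\Q(\chi,\lambda)$ to $\Q(\sigma\chi,\sigma\lambda)$, which carries
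$\beta(\chi,\lambda)$ to $\beta(\sigma\chi,\sigma\lambda)$. The admissible
elements of $R_n(G)$ thus form a free abelian group with one generator for each
Galois orbit, namely the sum over the orbit multiplied by the order of $\beta$.

The sum $R(G)=\bigoplus_nR_n(G)$ is a graded ring under tensor product. It
carries the Adams operations $\psi^r(\chi,\lambda)=(\psi^r\chi,\lambda^r)$,
where $(\psi^r\chi)(g)=\chi(g^r)$. The operator $\LL$ is multiplication by
$(1,q)$. By \eqref{e.mult}, $M$ is admissible if and only if $\LL M$ is.

We use freely the theory of Schur indices \cite[Chapters 12, 13]{SerreRL}. The
field $\Q(\chi)$ is abelian over $\Q$, hence totally real or CM. If $\chi$ is
real-valued, the invariant of $A_\chi$ at each real place is $0$ or $1/2$
according as $\chi$ is orthogonal or symplectic. A character with rational
values comes from a representation over $\Q$ if and only if the multiplicity of
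each $\chi$ kills $[A_\chi]$. Over local fields and number fields, the index of
a Brauer class equals its order.

\begin{lemma}\label{l.unitary}
Suppose that $\chi$ is not real-valued. Let $v$ be a finite place of $\Q(\chi)$
and $\bar v$ its complex conjugate. Then $\inv_vA_\chi+\inv_{\bar v}A_\chi=0$ if
$v\ne\bar v$, and $\inv_vA_\chi=0$ if $v=\bar v$.
\end{lemma}

\begin{proof}
The map $g\mapsto g^{-1}$ induces an involution of $A_\chi$ which is complex
conjugation on the center. So the corestriction of $[A_\chi]$ to the maximal
real subfield vanishes \cite[Theorem 3.1]{KMRT}. The invariant of a
corestriction at a place is the sum of the invariants at the places above it.
\end{proof}

\begin{lemma}\label{l.rho}
There are a finite group $\Gamma$ and an irreducible character $\rho$ of
$\Gamma$ such that $\Q(\rho)=\Q$ and $[A_\rho]=[D_p]$.
\end{lemma}

\begin{proof}
For $p=2$ take the quaternion group of order $8$. For $p$ odd, let $\sigma$
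generate $\Gal(\Q(\zeta_p)/\Q)$. Consider the cyclic algebra generated by
$\Q(\zeta_p)$ and an element $u$ with $uxu^{-1}=\sigma(x)$ and $u^{p-1}=-1$. It
is central simple over $\Q$ and is spanned by the finite group
$\Gamma=\langle\zeta_p,u\rangle$, so it is of the form $A_\rho$. It splits at
every prime other than $p$, because units are norms from unramified extensions.
It does not split at $\infty$, because $-1$ is not a norm from $\C$. By
reciprocity its class is $[D_p]$.
\end{proof}

\subsection{Local conditions}

\begin{lemma}\label{l.ell}
Let $V$ be a finite-dimensional representation of $G\times F^{\Z}$ over
$\Q_\ell$. Let $\chi$ be an irreducible character of $G$, let
$\lambda\in\Qlb^\times$, and put $L=\Q_\ell(\chi,\lambda)$. The multiplicity of
$(\chi,\lambda)$ in $V\otimes\Qlb$ kills $[A_\chi\otimes_{\Q(\chi)}L]$.
\end{lemma}

\begin{proof}
The image of $\Q_\ell[G\times F^\Z]$ in the representation $(\chi,\lambda)$ is
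$A_\chi\otimes_{\Q(\chi)}L$. The only simple module over $\Q_\ell$ that contains
$(\chi,\lambda)$ after extension of scalars is the simple module of this
algebra, and it contains $(\chi,\lambda)$ with multiplicity equal to the index.
\end{proof}

Write $q=p^a$ and $K_0=W(\F_q)[1/p]$. By a \emph{$G$-isocrystal} we mean a
finite-dimensional $K_0$-vector space $H$ with a bijective Frobenius-semilinear
map $\varphi$ and a linear action of $G$ commuting with $\varphi$. The map
$F=\varphi^a$ is linear, so $H\otimes_{K_0}\Qb_p$ is a representation of
$G\times F^\Z$. Its character takes values in $\Q_p$, since the trace of a
linear map commuting with $\varphi$ is fixed by Frobenius.

\begin{lemma}\label{l.p}
Let $H$ be a $G$-isocrystal. Let $\chi$ be an irreducible character of $G$, let
$\lambda\in\Qb_p^\times$, and put $L=\Q_p(\chi,\lambda)$ and
$s=v_p(\lambda)/v_p(q)$. If $m$ is the multiplicity of $(\chi,\lambda)$ in
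$H\otimes_{K_0}\Qb_p$, then
\[m\bigl(\inv(A_\chi\otimes_{\Q(\chi)}L)+s[L:\Q_p]\bigr)=0\quad\text{in }\Q/\Z.\]
\end{lemma}

\begin{proof}
Multiplicities are additive, so we may assume that $H$ is a simple
$G$-isocrystal and that $m>0$. Let $\Lambda$ be the subalgebra generated by $G$
and $F$ in the finite-dimensional $\Q_p$-algebra $\End(H,\varphi)$. For every
two-sided ideal $J$ of $\Lambda$, the subspace $JH$ is a subobject of $H$. Hence
$\Lambda$ has no nonzero nilpotent ideal and no nontrivial central idempotent.
It is therefore simple. Since $(\chi,\lambda)$ factors through it, we have
$\Lambda\simeq A_\chi\otimes_{\Q(\chi)}L$.

The composition factors of $H\otimes_{K_0}\Qb_p$ are the $[L:\Q_p]$ conjugates
of $(\chi,\lambda)$. They have the same multiplicity, because the character
takes values in $\Q_p$. Thus $H$ is isoclinic of slope $s$ and of rank
$h=m\chi(1)[L:\Q_p]$. By the theorem of Dieudonn\'e and Manin, the endomorphism
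algebra $C$ of the isocrystal obtained from $H$ over $\Fqb$ is central simple
over $\Q_p$, of degree $h$ and invariant $-s$. It contains $\Lambda$. The
centralizer of $\Lambda$ in $C$ is central simple over $L$. Its degree is
$h/(\chi(1)[L:\Q_p])=m$, and its class is $[C\otimes L]-[\Lambda]$. So $m$ kills
this class.
\end{proof}

\subsection{Forgetting Frobenius}

\begin{prop}\label{p.forget}
Let $\sum m(\chi,\lambda)\cdot(\chi,\lambda)\in R_n(G)$ be admissible, and put
$m(\chi)=\sum_\lambda m(\chi,\lambda)$. Then $\sum m(\chi)\chi$ has rational
values, and $e_n(\chi)$ divides $m(\chi)$ for every $\chi$.
\end{prop}

\begin{proof}
The first assertion follows from Galois invariance. Fix $\chi$ and put
$E=\Q(\chi)$. Choose one $\lambda$ in each orbit of $\Gal(\Qb/E)$, apply
corestriction from $E(\lambda)$ to $E$ to the relation
$m(\chi,\lambda)\beta(\chi,\lambda)=0$, and sum over the orbits. We get
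\begin{equation}\label{e.cores}
m(\chi)[A_\chi]+\gamma=0,\qquad
\gamma=\sum_{\text{orbits}}m(\chi,\lambda)\cores_{E(\lambda)/E}\delta(\lambda).
\end{equation}
The class $\gamma$ is trivial at the finite places not above $p$. If $\chi$ is
not real-valued, $E$ has no real place, and the assertion follows.

Suppose that $\chi$ is real-valued. Invariance under complex conjugation gives
$m(\chi,\lambda)=m(\chi,q^n/\lambda)$. Let $v\mid p$ be a place of $E$, and
extend it to $\Qb$. By \eqref{e.delta} and this symmetry,
\[\inv_v\gamma=[E_v:\Q_p]\sum_\lambda m(\chi,\lambda)\frac{v(\lambda)}{v(q)}
=[E_v:\Q_p]\,\frac{n\,m(\chi)}2.\]
If $v$ is real, then
\[\inv_v\gamma=\frac n2\sum_{\lambda^2=q^n}m(\chi,\lambda)=\frac{n\,m(\chi)}2
\quad\text{in }\Q/\Z,\]
since the other $\lambda$ occur in pairs. Therefore
$\gamma=n\,m(\chi)[D_p\otimes E]$, and \eqref{e.cores} says that $m(\chi)$ kills
$[A_\chi]+n[D_p\otimes E]$.
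\end{proof}

\section{Divisibility in intersection and ordinary cohomology}\label{s.div}

Here we prove that cohomology satisfies the conditions of the introduction. At
finite places we compare cohomology theories. At real places, where no
cohomology theory is at hand, we use the pairings of Sun and Zheng.

\subsection{Varieties over a finite field}

\begin{notation}\label{n.M}
Let $Y$ be a $G$-variety over $\F_q$. We treat both parts of Theorem
\ref{t.finite} at once. Write $\rH^i_?$ for $\IH^i$ in case (1) and for
$\rH^i_c$ in case (2), and put
\[M_\ell=\sum_i(-1)^i[\rH^i_?(Y,\Q_\ell)]\in R(G).\]
The eigenvalues of $F$ are Weil numbers by \cite{WeilII} and \cite{Fujiwara}. In
case (1), $\IH^i$ is pure of weight $i$ \cite{BBD}, so the part of weight $n$ of
$M_\ell$ is $(-1)^n[\IH^n]$.

For $g\in G$ and $r\ge1$, let $Y_{g,r}$ be the twisted form of $Y$ over
$\F_{q^r}$ whose Frobenius acts on the cohomology of $Y_{\Fqb}$ as $gF^r$. It
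exists by Galois descent, since $Y$ is covered by $G$-stable affine open
subsets.
\end{notation}

The functions $(g,r)\mapsto\chi(g)\lambda^r$ on $G\times\Z_{\ge1}$ are linearly
independent. A virtual representation of $G\times F^\Z$ is therefore determined
by the traces of the elements $gF^r$ with $r\ge1$.

\begin{lemma}\label{l.indep}
The element $M=M_\ell$ is independent of $\ell$ and invariant under
$\Gal(\Qb/\Q)$.
\end{lemma}

\begin{proof}
The trace of $gF^r$ on $M_\ell$ is the alternating trace of Frobenius on
$\rH^*_?(Y_{g,r})$. This is an integer independent of $\ell$, by Gabber's
theorem \cite[Theorem 1]{Fujiwara} in case (1) and by the trace formula in case
(2).
\end{proof}

We need the following facts from $p$-adic cohomology. The isocrystals in them
are finite-dimensional, functorial for isomorphisms, and compatible with finite
extensions of the base field.
\begin{itemize}
\item[(a)] For a variety $Y$ over $\F_q$, the rigid cohomology groups with
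compact support are isocrystals, and the alternating trace of $F$ on them is
$\#Y(\F_q)$ \cite{Berthelot,ELS}.
\item[(b)] Let $U$ be an affine equidimensional variety over $\F_q$ and
$Z\subseteq U$ a closed subvariety. Abe and Caro define a $p$-adic intersection
complex on $U$ by intermediate extension of arithmetic $\mathcal D$-modules with
Frobenius structure. The cohomology groups with compact support of its
restriction to $Z$ are isocrystals. The alternating trace of $F$ on them equals
the corresponding $\ell$-adic trace. This is their extension of Gabber's theorem
to $\ell=p$, according to which the six operations and intermediate extension
preserve compatible systems \cite[Section 4.3]{AC}.
\end{itemize}
Fact (b) is needed only when $Y$ is singular.

\begin{lemma}\label{l.crys}
The element $M$ is a $\Z$-linear combination of classes of $G$-isocrystals.
\end{lemma}

\begin{proof}
In case (2), take the alternating sum of the isocrystals in (a). In case (1),
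cover $Y$ by $G$-stable affine open subsets $U_1,\dots,U_t$ and put
$Z_j=U_j\setminus\bigcup_{i<j}U_i$. Add up the alternating sums of the
isocrystals in (b) for the pairs $(U_j,Z_j)$. The group $G$ acts by
functoriality. Applying (a) or (b) to the twisted forms, and using the
additivity of $\ell$-adic cohomology with compact support, we see that $gF^r$
has the same trace on this virtual isocrystal as on $M$.
\end{proof}

\begin{lemma}\label{l.real}
Let $\chi$ be real-valued and let $\lambda^2=q^n$. Suppose that $\chi$ is
orthogonal and $n$ is odd, or that $\chi$ is symplectic and $n$ is even. Then
the multiplicity of $(\chi,\lambda)$ in $M$ is even.
\end{lemma}

\begin{proof}
Consider the morphism of stacks $f\colon[Y/G]\to BG$ over $\F_q$. Sheaves on
$BG$ are representations of $G\times\Gal(\Fqb/\F_q)$. Call such a representation
$V$ \emph{good} if it admits an equivariant perfect pairing
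$V\otimes V\to\Qlb(-n)$ that is $(-1)^n$-symmetric. In case (1), $\IH^n(Y)$ is
good, by \cite[Example 2.1.6, Theorem 3.2.3]{SZ} applied to $f$. In case (2),
the part of weight $n$ of $M$ is a $\Z$-linear combination of good
representations, by \cite[Theorem 4.2.5, Corollary 4.2.8]{SZ} applied to
$f_!\Qlb$.

The semisimplification of a good representation is good \cite[Remark
2.2.7]{SZ}. Under our hypothesis, the simple representation $(\chi,\lambda)$
carries a perfect pairing into $\Qlb(-n)$ of the opposite sign. It therefore has
even multiplicity in every semisimple good representation \cite[Corollary
2.2.6]{SZ}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.finite}]
By Lemma \ref{l.indep}, it remains to show that the multiplicity $m$ of a pair
$(\chi,\lambda)$ of weight $n$ in $M$ kills $\inv_v\beta(\chi,\lambda)$, for
every place $v$ of $\Q(\chi,\lambda)$. After replacing the pair by a conjugate,
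we may assume that $v$ is induced by one of the fixed embeddings of $\Qb$.

If $v$ lies over a prime $\ell\ne p$, apply Lemma \ref{l.ell} to the groups
$\rH^i_?(Y,\Q_\ell)$. If $v\mid p$, apply Lemmas \ref{l.crys} and \ref{l.p}. If
$v$ is real, then $\chi$ is real-valued and $\lambda^2=q^n$. The invariant
$\inv_vA_\chi+n/2$ equals $1/2$ in the two cases of Lemma \ref{l.real} and
vanishes otherwise.
\end{proof}

The failure of rationality is tied to fractional slopes.

\begin{cor}
Let $Y$ be a proper equidimensional $G$-variety over $\F_q$. If all slopes of
$F$ on $\IH^n(Y)$ are integers, then the character of $\IH^n(Y)$ is that of a
representation of $G$ over $\Q$.
\end{cor}

\begin{proof}
Let $\lambda$ be an eigenvalue. The invariants of $\delta(\lambda)$ at finite
places vanish. If $\lambda$ is real, its slope is $n/2$, so $n$ is even. Hence
$\delta(\lambda)=0$ in all cases, and \eqref{e.cores} gives $m(\chi)[A_\chi]=0$.
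\end{proof}

\subsection{Variant: Varieties over an algebraically closed field}

\begin{proof}[Proof of Theorem \ref{t.char} (1)]
Choose a $G$-stable stratification of $Y$ with smooth strata, along which the
intersection complex is obtained by successive direct images and truncations.
Spread out $Y$, the action and the stratification over a finitely generated
$\F_p$-subalgebra of $k$. After shrinking the base, these operations commute
with base change, and the cohomology of the fibers forms lisse sheaves
\cite[6.1]{BBD}. We may arrange this for any two given primes $\ell$ at once.
Then $\IH^n(Y)$ is $G$-isomorphic to the intersection cohomology of the fiber at
a closed point. Theorem \ref{t.finite} and Proposition \ref{p.forget} apply to
that fiber.
\end{proof}

\section{Realization over a finite field}\label{s.real}

We first realize the admissible elements of weight one by abelian varieties.
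Adams operations then give all odd weights, and the character of Lemma
\ref{l.rho} lets us pass from odd weights to even ones. All varieties in this
section are over $\F_q$.

\subsection{Weight one}

An \emph{abelian $G$-variety} is an abelian variety on which $G$ acts by group
automorphisms.

\begin{prop}\label{p.HT}
Let $M\in R_1(G)$ be admissible. Suppose that its multiplicities are nonnegative
and that every $\lambda$ occurring in it is an algebraic integer. Then
$M=[\rH^1(B)]$ for an abelian $G$-variety $B$.
\end{prop}

\begin{proof}
We may assume that $M$ is $e$ times the sum over the orbit of $(\chi,\lambda)$,
where $e$ is the order of $\beta(\chi,\lambda)$. Put $K=\Q(\chi,\lambda)$. By
the theorem of Honda and Tate \cite{Tate}, there is a simple abelian variety
$B_\lambda$ with Frobenius $\lambda$. Its endomorphism algebra $\Delta$ is a
division algebra with center $\Q(\lambda)$ and class $\delta(\lambda)$. If $d$
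is the degree of $\Delta$, then $2\dim B_\lambda=d[\Q(\lambda):\Q]$.

The algebra
\[\Lambda=(A_\chi\otimes_{\Q(\chi)}K)\otimes_K(\Delta\otimes_{\Q(\lambda)}K)\]
is central simple over $K$, of degree $\chi(1)d$ and index $e$. A simple right
$\Lambda$-module $N$ has dimension $e\chi(1)d$ over $K$. Its dimension over
$\Delta$ is therefore $t=e\chi(1)[K:\Q(\lambda)]/d$. Put $B=B_\lambda^t$, so
that $\End(B)\otimes\Q\simeq\End_\Delta(N)$. Right multiplication on $N$ gives a
homomorphism
\[A_\chi\otimes_{\Q(\chi)}K\to(\End(B)\otimes\Q)^{\mathrm{op}},\]
which sends $\lambda$ to the Frobenius. Hence $A_\chi\otimes_{\Q(\chi)}K$ acts
on the left on $\rH^1(B)$. This space has dimension $e\chi(1)[K:\Q]$, and it is
free over $K\otimes\Q_\ell$ because traces of endomorphisms are rational. It
follows that $[\rH^1(B)]=M$.

So far $G$ acts only up to isogeny. Choose $c\ge1$ such that all $cg$ are
endomorphisms of $B$. The image of the map $(cg)_{g\in G}\colon B\to B^G$ is
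isogenous to $B$ and stable under the permutation action of $G$. We replace $B$
by this image.
\end{proof}

\subsection{Higher weights}

The following construction is due to Godeaux and Serre \cite{SerreTop}.

\begin{lemma}\label{l.GS}
Let $\Gamma$ be a finite group and let $N\ge2$. There is a smooth complete
intersection $S$ of dimension $N$ in a projective space over $\F_q$, on which
$\Gamma$ acts linearly and freely. It is geometrically connected and simply
connected. For $i<N$, the group $\rH^i(S)$ vanishes if $i$ is odd, and equals
$\Q_\ell(-i/2)$ with trivial action of $\Gamma$ if $i$ is even.
\end{lemma}

\begin{proof}
Let $V$ be a sum of more than $N$ copies of the regular representation. The
locus in $\PP(V)$ where $\Gamma$ does not act freely has codimension greater
than $N$. By Poonen's Bertini theorem \cite{Poonen}, successive hypersurface
sections of $\PP(V)/\Gamma$ produce a smooth subvariety of dimension $N$
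disjoint from the image of that locus. Let $S$ be its inverse image. The
remaining assertions are the Lefschetz theorems.
\end{proof}

\begin{lemma}\label{l.inv}
For every finite group $\Gamma$, taking $\Gamma$-invariants maps
$S_n(G\times\Gamma)$ into $S_n(G)$.
\end{lemma}

\begin{proof}
Let $Z$ be a projective smooth $(G\times\Gamma)$-variety. Take $S$ as in Lemma
\ref{l.GS} with $N>n$, and put $X=(Z\times S)/\Gamma$. For $i\le n$ we have
$[\rH^i(X)]=\sum_{j\ge0}\LL^j[\rH^{i-2j}(Z)^\Gamma]$. Hence
\[[\rH^n(Z)^\Gamma]=[\rH^n(X)]-\LL[\rH^{n-2}(X)]
=2[\rH^n(X)]-[\rH^n(X\times\PP^1)].\qedhere\]
\end{proof}

Let $T(G)=\bigoplus_nT_n(G)$ be the graded subring of $R(G)$ generated by the
classes $[\wedge^i\rH^1(B)]$, where $B$ runs through abelian $G$-varieties.
Taking an elliptic curve with trivial action shows that $T(G)$ is stable under
$\LL$.

\begin{lemma}\label{l.TS}
We have $T_n(G)\subseteq S_n(G)$.
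\end{lemma}

\begin{proof}
Let $B_1,\dots,B_t$ be abelian $G$-varieties, and let $i_1+\dots+i_t=n$. The
group
\[\Gamma=\{\pm1\}^n\rtimes(\mathfrak S_{i_1}\times\dots\times\mathfrak S_{i_t})\]
acts on $Z=B_1^{i_1}\times\dots\times B_t^{i_t}$ and commutes with $G$. Let
$\epsilon\colon\Gamma\to\{\pm1\}$ be the product of the $n$ signs. A K\"unneth
component of $\rH^n(Z)$ on which $\{\pm1\}^n$ acts through $\epsilon$ has odd
degree in each of the $n$ factors, hence degree one in each. Permutations act on
this component with the Koszul sign. So the $\epsilon$-isotypic part of
$\rH^n(Z)$ is $\bigotimes_j\wedge^{i_j}\rH^1(B_j)$. For $n\ge1$ its class is
$[\rH^n(Z)^{\ker\epsilon}]-[\rH^n(Z)^\Gamma]$, and Lemma \ref{l.inv} applies.
The case $n=0$ is clear.
\end{proof}

\begin{prop}\label{p.odd}
Let $n$ be odd and let $M\in R_n(G)$ be admissible. Then $\LL^jM\in T(G)$ for
all sufficiently large $j$.
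\end{prop}

\begin{proof}
We may assume that the multiplicities $m(\chi,\lambda)$ of $M$ are nonnegative.
After a twist, we may also assume that $n\ge1$ and that every $\lambda$
occurring in $M$ is an algebraic integer. Let $r\ge n$ be an integer with
$r\equiv1\pmod{2|G|}$. Define $N\in R_1(G)$ by the multiplicities
\[m_N(\chi,\alpha)=r\cdot m\bigl(\chi,\alpha^rq^{(n-r)/2}\bigr).\]
The numbers $\alpha$ occurring in $N$ are the $r$-th roots of the numbers
$\lambda q^{(r-n)/2}$. They are algebraic integers of weight one.

The element $N$ is Galois invariant. Let $\alpha^r=\lambda q^{(r-n)/2}$. The
order of $[A_\chi]$ divides $\chi(1)$, which divides $|G|$, so
$r[A_\chi]=[A_\chi]$. By \eqref{e.mult}, in $\Br(\Q(\chi,\alpha))$ we have
\[r\beta(\chi,\alpha)=r[A_\chi]+\delta(\alpha^r)=[A_\chi]+\delta(\lambda).\]
The right side is killed by $m(\chi,\lambda)$. Thus $N$ is admissible, and
$N=[\rH^1(B)]$ for an abelian $G$-variety $B$ by Proposition \ref{p.HT}.

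By Newton's identities, $\psi^rN$ is a polynomial with integer coefficients in
the classes $[\wedge^i\rH^1(B)]$, so it lies in $T(G)$. We have
$\psi^r\chi=\chi$, and each $\lambda$ gives rise to exactly $r$ numbers
$\alpha$. Therefore
\[r^2\,\LL^{(r-n)/2}M=\psi^rN\in T(G).\]
The same argument applies to $r'=r+2|G|$, which is prime to $r$. For large $j$,
both $r^2\LL^jM$ and $r'^2\LL^jM$ lie in $T(G)$, hence so does $\LL^jM$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.converse}]
The ``if'' part follows from Theorem \ref{t.finite}. Let $M$ be admissible. For
$n$ odd, combine Proposition \ref{p.odd} and Lemma \ref{l.TS}.

Suppose that $n$ is even and $q$ is a square. Let $\Gamma$ and $\rho$ be as in
Lemma \ref{l.rho}, and put $P=(\rho,\sqrt q)\in R_1(\Gamma)$. This pair is fixed
by $\Gal(\Qb/\Q)$, and $\beta(\rho,\sqrt q)=2[D_p]=0$. By Proposition
\ref{p.HT}, $P\in T_1(\Gamma)$. View $M$ and $P$ as elements of
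$R(G\times\Gamma)$. The pair $(\chi\boxtimes\rho,\lambda\sqrt q)$ has the same
field and the same Brauer class as $(\chi,\lambda)$. Hence $MP$ is admissible of
odd weight, and $\LL^jMP\in T(G\times\Gamma)$ for large $j$. Then
$\LL^jMP^2$ lies in $T(G\times\Gamma)$ too. Since $\rho$ is irreducible and
self-dual, the $\Gamma$-invariant part of this element is $\LL^{j+1}M$. We
conclude by Lemmas \ref{l.TS} and \ref{l.inv}.
\end{proof}

\section{Realization of characters}\label{s.char}

Once Frobenius is forgotten, we are free to choose Weil numbers whose classes
cancel the invariants of $A_\chi$ at $p$, provided that $\chi$ is not real. This
leads to the rest of Theorem \ref{t.char}. We work over $\overline{\F}_p$; the
case of a general field $k$ follows by extension of scalars.

\subsection{Degrees one and two}

For an irreducible character $\chi$, let $\theta_\chi$ be the sum of its
distinct Galois conjugates. The $n$-admissible characters are the sums of
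characters of the form $e_n(\chi)\theta_\chi$.

\begin{prop}\label{p.one}
Every $1$-admissible character is the character of $\rH^1(B)$ for an abelian
$G$-variety $B$.
\end{prop}

\begin{proof}
It suffices to treat $e_1(\chi)\theta_\chi$. Put $E=\Q(\chi)$. By Proposition
\ref{p.HT}, it is enough to find $q$ and an integral $q$-Weil number
$\lambda\in E$ of weight one such that $\beta(\chi,\lambda)$ has order
$e_1(\chi)$. If $\chi$ is real-valued, take $q=p^2$ and $\lambda=p$.

Otherwise $E$ is a CM field. We claim that there are rational numbers
$s_v\in[0,1]$, indexed by the places $v\mid p$, such that
\begin{equation}\label{e.slopes}
s_v+s_{\bar v}=1,\qquad\inv_vA_\chi+s_v[E_v:\Q_p]=0\ \text{ in }\Q/\Z.
\end{equation}
If $v=\bar v$, take $s_v=1/2$. The degree $[E_v:\Q_p]$ is even, and
$\inv_vA_\chi=0$ by Lemma \ref{l.unitary}. For each pair $v\ne\bar v$, solve the
second equation at $v$ and put $s_{\bar v}=1-s_v$. The second equation at
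$\bar v$ then follows from the same lemma.

For a sufficiently divisible integer $t\ge1$, there is an algebraic integer
$a\in E$, a unit away from $p$, with $v(a)=ts_v\,v(p)$ for all $v\mid p$. Then
$a\bar a=up^t$ with $u$ a real unit. The number $\lambda=a^2/u$ satisfies
$\lambda\bar\lambda=q$ for $q=p^{2t}$, and $v(\lambda)/v(q)=s_v$. By
\eqref{e.slopes}, $\beta(\chi,\lambda)$ is trivial at the places above $p$. At
all other places it agrees with $[A_\chi]$. So its order is $e_1(\chi)$.
\end{proof}

\begin{prop}\label{p.two}
Let $\phi$ be a $2$-admissible character. There is a connected projective smooth
$G$-variety $Z$ with $\rH^1(Z)=0$ such that the character of $\rH^2(Z)$ is the
sum of $\phi$ and the character of a representation over $\Q$.
\end{prop}

\begin{proof}
For connected varieties with $\rH^1=0$, the group $\rH^2$ of a product is the
direct sum of those of the factors. So we may assume $\phi=e\theta_\chi$ with
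$e=e_2(\chi)$. If $\chi$ is real-valued, then $e$ is its Schur index, and $\phi$
is the character of a direct summand of $\Q[G]$. In this case $Z=(\PP^1)^G$ will
do.

Suppose that $E=\Q(\chi)$ is a CM field. Choose $t$ with $E\subseteq\Q(\zeta_t)$
and put $H=\Gal(\Q(\zeta_t)/E)$. The group $\Gamma=\mu_t\rtimes H$ acts
$E$-linearly on $\Q(\zeta_t)$. Let $\eta$ be the character of this
representation. Its restriction to $\mu_t$ is the sum of a single $H$-orbit of
faithful characters, each taken once. Hence $\eta$ is irreducible,
$\Q(\eta)=E$, and $A_\eta$ is split. Consequently $\chi\boxtimes\eta$ has field
$E$ and Brauer class $[A_\chi]$, so that $e_1(\chi\boxtimes\eta)=e$ and
$e_1(\eta)=1$.

By Proposition \ref{p.one}, there are an abelian $(G\times\Gamma)$-variety $B$
and an abelian $\Gamma$-variety $B'$ whose first cohomology groups have
characters
\[e\sum_\sigma\chi^\sigma\boxtimes\eta^\sigma
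\qquad\text{and}\qquad\sum_\sigma\eta^\sigma.\]
Here $\sigma$ runs through $\Gal(E/\Q)$. The characters $\eta^\sigma$ are
distinct and not self-dual. Thus $\rH^1(B\times B')^\Gamma=0$, and
$\rH^2(B\times B')^\Gamma$ is the sum of three terms:
\begin{itemize}
\item $(\rH^1(B)\otimes\rH^1(B'))^\Gamma$, with character $\phi$;
\item $(\wedge^2\rH^1(B'))^\Gamma$, on which $G$ acts trivially;
\item $(\wedge^2\rH^1(B))^\Gamma$, with character
$e^2\cdot\frac12\sum_\sigma\chi^\sigma\overline{\chi^\sigma}$.
\end{itemize}
Now $\sum_\sigma\chi^\sigma\overline{\chi^\sigma}$ is the character of $G$
acting on $A_\chi$ by conjugation. The two eigenspaces of the involution
$g\mapsto g^{-1}$ of $A_\chi$ are $G$-stable, and multiplication by a nonzero
purely imaginary element of $E$ identifies them. So the third term is defined
over $\Q$. Finally take $Z=(B\times B'\times S)/\Gamma$, with $S$ as in Lemma
\ref{l.GS} for $N=3$. This adds one trivial summand to $\rH^2$.
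\end{proof}

\subsection{Higher degrees}

\begin{proof}[Proof of Theorem \ref{t.char} (2) and (3)]
Call a connected projective smooth $G$-variety $Z$ \emph{$n$-plain} if, for all
$i<n$, the group $\rH^i(Z)$ vanishes when $i$ is odd and has trivial action of
$G$ when $i$ is even. The varieties of Propositions \ref{p.one} and \ref{p.two}
are $1$-plain and $2$-plain respectively.

Let $Z$ be $n$-plain. Embed it equivariantly in a projective space $\PP$ with
codimension $c>n+2$, and let $Z'$ be the blow-up of $\PP$ along $Z$. As
representations of $G$,
\[\rH^i(Z')\simeq\rH^i(\PP)\oplus\bigoplus_{j=1}^{c-1}\rH^{i-2j}(Z).\]
Hence $Z'$ is $(n+2)$-plain. Moreover $\rH^{n+2}(Z')$ is the sum of $\rH^n(Z)$
and a trivial representation, and the latter is zero if $n$ is odd. Since
$n$-admissibility depends only on the parity of $n$, induction gives an
$n$-plain variety $Z$ with the required character in degree $n$.

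To make the action free, put $Y=Z\times S$, with $S$ as in Lemma \ref{l.GS} for
the group $G$ and $N>n$. Since $Z$ is $n$-plain, this does not change $\rH^n$ if
$n$ is odd, and adds a trivial representation if $n$ is even.
\end{proof}

\subsection{Symplectic characters}

\begin{proof}[Proof of Theorem \ref{t.parity}]
The class $[A_\chi]$ has order two. Indeed, it is nontrivial at the real places,
and $g\mapsto g^{-1}$ identifies $A_\chi$ with its opposite over $\Q(\chi)$.
Hence $e_n(\chi)=2$ in case (1) and $e_n(\chi)=1$ in case (2).

(1) Let $Y$ be the normalization of $X$ in the $G$-cover that trivializes $\cF$.
It is finite over $X$, so it is a proper $G$-variety. If $V$ is the
representation with character $\chi$, then
$\IH^n(X,\cF)\simeq(\IH^n(Y)\otimes V)^G$. Since $\chi$ is self-dual, the
dimension of this space is the multiplicity of $\chi$ in $\IH^n(Y)$. It is even
by Theorem \ref{t.char} (1).

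(2) The character $b\theta_\chi$ is $n$-admissible. Let $Y$ realize it as in
Theorem \ref{t.char} (2). Take $X=Y/G$, and let $\cF$ be the sheaf attached to
the cover $Y\to X$ and to $\chi$.
\end{proof}

\begin{remark}
Fix a symplectic character $\chi$ and let $p$ vary. If $A_\chi$ is ramified at
some finite place, case (2) of Theorem \ref{t.parity} occurs for at most one
$p$. Otherwise $[\Q(\chi):\Q]$ is even by reciprocity, and case (2) occurs
exactly for the primes $p$ of even local degree in $\Q(\chi)$. These primes have
density at least $1/2$.
\end{remark}

\begin{proof}[Proof of Corollary \ref{c.quat}]
The character $\chi$ is symplectic. Its field $E$ is the maximal real subfield
of $\Q(\zeta_{2^{a-1}})$, and $A_\chi\simeq D_2\otimes E$. Betti numbers of even
degree are even by Theorem \ref{t.char} (1). So by Theorem \ref{t.parity} we
must decide when $D_2\otimes E\simeq D_p\otimes E$.

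If $a=3$, then $E=\Q$, and the condition is $p=2$. If $a\ge4$, then $E$ is
cyclic of even degree $2^{a-3}$ and totally ramified at $2$. So $D_2\otimes E$
is ramified only at the real places. The condition is then that the local degree
of $E$ at $p$ is even, that is, that $p$ does not split completely in $E$. In
both cases this means $p\not\equiv\pm1\pmod{2^{a-1}}$.
\end{proof}

Our last statement applies the argument of \cite{ESS} to these groups.

\begin{cor}\label{c.pi}
For every odd $p$, there is a connected projective smooth surface $X$ over
$\overline{\F}_p$ such that the maximal pro-$2$ quotient of $\pi_1(X)$ is not
the pro-$2$ completion of a finitely generated group. In particular, the
prime-to-$p$ fundamental group of $X$ is not that of any complex variety.
\end{cor}

\begin{proof}
Choose $a$ with $p\not\equiv\pm1\pmod{2^{a-1}}$, and let $G$ and $\chi$ be as in
Corollary \ref{c.quat}. Then $e_1(\chi)=1$. By Proposition \ref{p.one}, there is
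an abelian $G$-variety $B$ such that $\rH^1(B)$ has character $\theta_\chi$.
With $S$ as in Lemma \ref{l.GS}, the fundamental group of $(B\times S)/G$ is
$\pi_1(B)\rtimes G$. By the Lefschetz theorem, a smooth linear section $X$ of
dimension two has the same fundamental group. Its maximal pro-$2$ quotient is
$T_2B\rtimes G$.

Suppose that this is the pro-$2$ completion of a finitely generated group $\Pi$.
Let $\Pi_0$ be the kernel of $\Pi\to G$. It is finitely generated. Since $G$ is
a $2$-group, the pro-$2$ completion of $\Pi_0$ is $T_2B$. Hence
$\Pi_0^{\mathrm{ab}}\otimes\Z_2\simeq T_2B$ as $G$-modules, and $\theta_\chi$ is
the character of $\Pi_0^{\mathrm{ab}}\otimes\Q$. This is impossible, because a
symplectic character has even multiplicity in every representation defined over
$\Q$.
\end{proof}

\end{document}
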